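\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Automorphisms of Singular Moduli Spaces]{Automorphisms of Singular Moduli Spaces of Sheaves Acting Trivially on Cohomology}
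\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the kernel of the action of the automorphism group on second cohomology for all locally trivial deformations of the symplectic varieties attached to a K3 or abelian surface, a Mukai vector of positive square and a general polarisation. For K3 surfaces the kernel is trivial, except in one infinite series where it is a direct factor of order two. For abelian surfaces it is an explicit group generated by translations, twists and $-\id$. In all cases the automorphism group acts faithfully on the middle cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

Automorphisms of a compact symplectic variety $X$ are usually classified by means of the representation
\[\nu\colon \Aut(X)\rightarrow O(H^2(X,\Z)).\]
Such a classification is complete only once the group $\Aut_0(X):=\ker\nu$ is known. For the known smooth deformation types this is the case. The group is trivial for K3 surfaces and their Hilbert schemes of points (Beauville \cite{Bea83}). It is $(\Z/k\Z)^4\rtimes\Z/2\Z$ for generalised Kummer varieties of dimension $2k-2\geq4$ (Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS11}). Hassett and Tschinkel \cite{HT13} showed that it does not change under deformation. Finally, Mongardi and Wandel \cite{MW17} proved that it is trivial for O'Grady's tenfolds and isomorphic to $(\Z/2\Z)^8$ for his sixfolds.

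All these manifolds come from the first members of two doubly infinite series. Consider a Mukai vector $v=mw$, with $w$ primitive and $w^2=2k>0$, and a general polarisation. On a K3 surface we have the moduli space $M_v$ of semistable sheaves, of dimension $2m^2k+2$. On an abelian surface we have its Albanese fibre $K_v$, of dimension $2m^2k-2$. Here we always assume $m^2k\geq3$, which only excludes a point and a K3 surface. By Perego and Rapagnetta \cite{PR23} these are irreducible symplectic varieties whose locally trivial deformation class depends only on $(m,k)$. We call the members of these classes, projective or not, varieties \emph{of type $M(m,k)$} and \emph{of type $K(m,k)$}. They are smooth for $m=1$, and for $(m,k)=(2,1)$ they are resolved by O'Grady's manifolds. In all other cases there is no symplectic resolution \cite{KLS06}.

This article extends the theorems of Mongardi and Wandel from $(2,1)$ to all pairs $(m,k)$.

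\begin{thm*}[Theorems \ref{thm:k3} and \ref{thm:split}]
Let $X$ be of type $M(m,k)$. Then $\nu$ is injective if and only if $k\geq2$ or $m\leq2$. If $k=1$ and $m\geq3$, then
\[\ker\nu\cong\Z/2\Z\qquad\text{and}\qquad \Aut(X)\cong\Z/2\Z\times\nu(\Aut(X)).\]
\end{thm*}

\begin{thm*}[Theorem \ref{thm:ab}]
Let $X$ be of type $K(m,k)$. If $(m,k)\neq(2,1)$, then
\[\ker\nu\cong\big((\Z/m\Z)^4\times(\Z/mk\Z)^4\big)\rtimes\Z/2\Z,\]
where $\Z/2\Z$ acts by inversion. If $(m,k)=(2,1)$, then $\ker\nu\cong(\Z/2\Z)^8$.
\end{thm*}

So the injectivity of $\nu$, which holds for all smooth moduli spaces on K3 surfaces and for O'Grady's tenfolds, fails for infinitely many singular moduli spaces, starting in dimension $20$. The missing information is always visible in higher degree.

\begin{thm*}[Theorem \ref{thm:middle}]
Let $X$ be of type $M(m,k)$ or $K(m,k)$ and of dimension $2n$. Then $\Aut(X)$ acts faithfully on $H^{2n}(X,\Q)$.
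\end{thm*}

Let us mention the closest related work. Denisi and Onorati \cite{DO26} recently studied $\Aut_0$ for singular symplectic varieties. They consider in particular varieties of type $M(m,k)$, together with their most singular locus (loc.\ cit., Prop.\ 3.3). Only an extract of their paper was available to us, so we cannot describe the overlap precisely; none of their results is used here. The monodromy groups, which constrain the image of $\nu$, are studied in \cite{OPR23} and \cite{Bue25}. Faithfulness on the total cohomology is due to Oguiso \cite{Ogu20} for generalised Kummer manifolds (see \cite[Prop.\ 3.1]{Kum26} for the middle degree). It was observed in \cite{MW17} for O'Grady's sixfolds, and proved by Jiang and Liu \cite{JL23} for all hyperk\"ahler fourfolds.

We now outline the proofs. As in \cite{MW17}, we deform $X$ to a relative compactified Jacobian over a linear system $|mH|$, and we treat the base and the fibres separately. On the base, an element of $\ker\nu$ preserves the discriminant, so by projective duality it acts through an automorphism of the surface. The use of the discriminant is borrowed from the Torelli theorems for moduli of bundles on curves \cite{HR04,BGM13}. On the fibres we are left with translations in the kernel of the theta polarisation, as in \cite{MW17} and \cite{Kim21}. The exceptional automorphism for $k=1$ is an involution of the kind used in \cite{MT07,ASF15} to define relative Prym varieties. To split it off we construct a sign character of $\Aut(X)$ from the local topology of the singularities. For the last theorem we find Lagrangian submanifolds of the smooth locus which have non-zero Euler number and are moved off themselves.

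Section \ref{sec:prel} contains background material and the deformation invariance of $\ker\nu$. K3 surfaces are treated in Section \ref{sec:k3}. Section \ref{sec:preab} prepares the abelian case, which is settled in Section \ref{sec:ab}. The middle cohomology is the subject of Section \ref{sec:middle}.

\section{Preliminaries}\label{sec:prel}

We work over $\C$. A \emph{primitive symplectic variety} is a compact K\"ahler variety $X$ with symplectic singularities such that $H^1(X,\mc{O}_X)=0$ and the symplectic form $\sigma$ spans $H^0(X_\reg,\Omega^2)$. In this generality $\Aut_0(X)$ denotes the kernel of the action on $H^2(X,\Q)$. All fibres of the deformations we consider are primitive symplectic.

\begin{thm}\label{thm:def}
Let $X$ be a primitive symplectic variety of dimension $2n$.
\begin{enumerate}[a)]
\item $H^2(X,\Q)$ is a pure Hodge structure. It carries a non-degenerate quadratic form $q$ with $\int_X\alpha^{2n}=c\,q(\alpha)^n$ for a constant $c\neq0$.
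\item We have $H^0(X,T_X)=0$, and there is a universal locally trivial deformation $\mc{X}\to D$ of $X=X_0$ over a ball. For small $D$ it is universal for each of its fibres, and its period map is an embedding.
\item For small $D$ the family is real analytically trivial, and its fibres carry a smooth family of K\"ahler forms $\omega_t$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Sect.\ 4 and 5]{BL22} for a) and b), and \cite[Prop.\ 5.1]{AV21} and \cite[Prop.\ 5]{Nam01} for c).
\end{proof}

Let $S$ be a projective K3 or abelian surface and $v=mw$ as in the introduction. Polarisations are taken general with respect to $v$ in the sense of \cite[Sect.\ 2.1]{PR23}. For $v=(0,l,\chi)$ this means that a subsheaf of a semistable sheaf which has the same slope has its Mukai vector in $\Q v$. This holds if $S$ has Picard number one. If $\chi\neq0$, it holds for all polarisations outside finitely many hyperplanes.

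\begin{thm}[Perego--Rapagnetta]\label{thm:PR}
Let $X$ be $M_v$ if $S$ is a K3 surface and $K_v$ if $S$ is abelian.
\begin{enumerate}[a)]
\item $X$ is a simply connected projective primitive symplectic variety, whose smooth locus is the stable locus $X^s$. For each kind of surface, its locally trivial deformation class depends only on $(m,k)$.
\item The restriction $H^2(X,\Q)\to H^2(X^s,\Q)$ is injective. Its image consists of the classes
\begin{equation}\label{eq:lambda}
\lambda(\beta)=\tfrac1\rho\Big[p_{X^s*}\big(\ch(\mc{F})\cdot p_S^*(\beta\sqrt{\td_S})\big)\Big]_{H^2},\qquad \beta\in H^{ev}(S,\Q),\quad \int_S\beta\cdot v=0.
\end{equation}
Here $\mc{F}$ is a quasi-universal family of similitude $\rho$, and $\lambda(\beta)$ does not depend on its choice.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Thm.\ 1.7 and 1.10]{PR23} and \cite{PR24}.
\end{proof}

In particular $H^2(X,\Z)$ is torsion-free for all varieties of these types, so the two meanings of $\Aut_0(X)$ agree. We will also use the Brunn--Minkowski form of the Khovanskii--Teissier inequalities, with its equality case.

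\begin{thm}\label{thm:BM}
Let $\alpha,\beta$ be nef and big $(1,1)$-classes on a compact K\"ahler manifold of dimension $d$. Then
\[\Big(\int(\alpha+\beta)^d\Big)^{1/d}\geq\Big(\int\alpha^d\Big)^{1/d}+\Big(\int\beta^d\Big)^{1/d},\]
with equality only if $\alpha$ and $\beta$ are proportional.
\end{thm}
\begin{proof}
See \cite{FX19}.
\end{proof}

The next statement is the singular version of \cite[Thm.\ 2.1]{HT13}, and we claim no novelty for it. The method of taking limits of graphs is that of \cite[Thm.\ 4.3]{Huy99}.

\begin{prop}\label{prop:HT}
In the situation of Theorem \ref{thm:def} the group $\Aut_0(X)$ is finite. For small $D$ it acts on $\mc{X}$ over $D$, and the resulting maps $\Aut_0(X)\to\Aut_0(X_t)$ are isomorphisms. Hence $\Aut_0(X)$ and its representation on $H^*(X,\Q)$ are invariant under locally trivial deformations.
\end{prop}
\begin{proof}
We begin with a compactness statement.

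\begin{lem}\label{lem:limit}
If $t_i\to0$ and $g_i\in\Aut_0(X_{t_i})$, then a subsequence of $(g_i)$ converges uniformly to an element of $\Aut_0(X)$.
\end{lem}
\begin{proof}
For a class $\alpha$ on a fibre, let $\alpha_1,\alpha_2$ be its pullbacks to the square of that fibre. Put $\omega=\omega_0$ and $V=\int_X\omega^{2n}$. As $g_i$ fixes $[\omega_{t_i}]$, the integral of $(\omega_{t_i,1}+\omega_{t_i,2})^{2n}$ over its graph is $2^{2n}\int\omega_{t_i}^{2n}$, which is bounded. By Bishop's theorem a subsequence of the graphs converges to an effective $2n$-cycle $\Gamma$ on $X\times X$. The homology classes of the graphs are eventually equal to $[\Gamma]$. Thus $\Gamma$ has degree one over both factors, and
\begin{equation}\label{eq:gamma}
\int_\Gamma(\omega_1+\omega_2)^{2n}=2^{2n}V,\qquad \int_\Gamma(\alpha_1-\alpha_2)\,\gamma=0
\end{equation}
for all $\alpha\in H^2(X,\C)$ and $\gamma\in H^{4n-2}(X\times X,\C)$.

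Take $\alpha=\sigma$ and $\gamma=(\bar\sigma_1-\bar\sigma_2)(\omega_1+\omega_2)^{2n-2}$. On a resolution of a component of $\Gamma$ the class $\sigma_1-\sigma_2$ is that of a holomorphic two-form. So each component contributes a non-negative number to the second integral, and therefore $\sigma_1=\sigma_2$ on each resolution. Integrating $(\sigma\bar\sigma)^n$, we see that every component has the same degree over the two factors. Consequently one component $Z$, of multiplicity one, is bimeromorphic to both factors.

Let $\widetilde Z\to Z$ be a K\"ahler resolution. The classes $\omega_1,\omega_2$ are nef on $\widetilde Z$ and have volume $V$. Theorem \ref{thm:BM} gives $\int_Z(\omega_1+\omega_2)^{2n}\geq2^{2n}V$. By (\ref{eq:gamma}) there are no other components and equality holds, so $\omega_1=\omega_2$ in $H^2(\widetilde Z,\mathbb{R})$. It follows that a compact subvariety of $\widetilde Z$ is mapped to a point by one projection if and only if it is by the other. Hence both projections $Z\to X$ are finite. As $X$ is normal, $\Gamma=Z$ is the graph of an automorphism $g$.

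Convergence of the graphs now means that $g_i\to g$ uniformly. By (\ref{eq:gamma}) we have $\int_X(g^*\alpha-\alpha)\beta^{2n-1}=0$ for all $\alpha,\beta\in H^2(X,\C)$. Thus $g^*\alpha=\alpha$ by Theorem \ref{thm:def} a).
\end{proof}

The lemma shows that $\Aut_0(X)$ is compact. It is discrete because $H^0(T_X)=0$, so it is finite.

By universality, any $g\in\Aut_0(X_t)$ extends uniquely to the germ of the family at $t$. The induced automorphism of the base preserves periods, so it is the identity. By uniqueness and continuity, two such families of automorphisms which agree on one fibre agree along every connected set on which both are defined. After shrinking $D$ we obtain an action of $\Aut_0(X)$ on $\mc{X}$ and injections $\Aut_0(X)\to\Aut_0(X_t)$.

For surjectivity it suffices to continue any $g\in\Aut_0(X_t)$ along a path from $t$ to $0$. Suppose that the continuation $g_s$ exists for $s<s_0$. Apply Lemma \ref{lem:limit} at the point with parameter $s_0$, and extend the limit to a family $g'_s$ for $s$ near $s_0$. The automorphisms $h_s=(g'_s)^{-1}g_s$ have a constant finite order $r$, and $h_{s_i}\to\id$ for some sequence $s_i\to s_0$. In fibre coordinates near a smooth point, the average $u_i=\frac1r\sum_{j=1}^r h_{s_i}^j$ tends to the identity. So it is injective on a fixed small ball for large $i$. Since $u_i\circ h_{s_i}=u_i$, we get $h_{s_i}=\id$. Thus $g'_s$ continues $g_s$ across $s_0$.
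\end{proof}

We close with two lemmas on fibrations. For a morphism $\pi\colon X\to\PP^n$, let $R(\pi)\subset\PP^n$ be the Zariski closure of the set of points whose fibre contains a rational curve.

\begin{lem}\label{lem:fib}
Let $X$ be as in Theorem \ref{thm:PR}. Let $\pi\colon X\to\PP^n$ be a surjective morphism whose general fibre is a Lagrangian abelian variety in $X_\reg$, and let $\psi\in\Aut_0(X)$.
\begin{enumerate}[a)]
\item $\psi$ acts trivially on $\Pic(X)$. It covers a projectivity $\bar\psi$ of $\PP^n$, which preserves $R(\pi)$.
\item If $\bar\psi=\id$, then $\psi$ acts on the general fibre by a translation.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Pic(X)$ embeds in $H^2(X,\Z)$, and $\pi$ is given by the complete linear system of $\pi^*\mc{O}(1)$. This gives a). The form $\sigma$ identifies the cotangent space at a general point of $\PP^n$ with the space of vector fields on the fibre. If $\bar\psi=\id$, then $\psi$ preserves all these vector fields, because $\psi^*\sigma=\sigma$.
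\end{proof}

\begin{lem}\label{lem:dual}
Suppose that $\NS(S)=\Z H$, and let $L$ be very ample on $S$. Let $\pi\colon X\to|L|$ be a morphism with the following property:
\begin{itemize}
\item[$(*)$] the fibre over an integral curve $C$ contains a rational curve if and only if $C$ is singular.
\end{itemize}
Then every projectivity of $|L|$ which preserves $R(\pi)$ is induced by an automorphism of $S$ preserving $L$.
\end{lem}
\begin{proof}
The singular members of $|L|$ form the dual variety $S^\vee$ of $S\subset|L|^\vee$. It is an irreducible hypersurface, and its general member has one node and no other singularity. Two curves on $S$ have intersection number at least $H^2\geq2$, so this member is integral. Hence $R(\pi)=S^\vee$. By biduality the dual projectivity preserves $S$.
\end{proof}

\section{The K3 Case}\label{sec:k3}

We first construct the exceptional automorphism. Let $S$ be a K3 surface with an ample class $H$ of square two. Then $|H|$ defines a double cover $S\to\PP^2$. Its involution $\iota$ acts on $H^2(S,\Z)$ by $c\mapsto(c\cdot H)H-c$.

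\begin{lem}\label{lem:tau}
Let $v=m(0,H,a)$ with $m\geq1$ and $a\in\Z$, and let $H'$ be a general polarisation. Then
\[\tau(F):=\iota^*\mc{E}xt^1(F,\mc{O}_S(aH))\]
defines an involution $\tau\in\Aut_0(M_v(S,H'))$, which acts on supports as $\iota$.
\end{lem}
\begin{proof}
The functor $\tau$ is an exact contravariant involution on pure one-dimensional sheaves. It is compatible with flat families, since these have locally free resolutions of length one (cf.\ \cite{Mai10}). It changes the invariants $(c_1,\chi)=(c,\chi)$ into $(\iota^*c,\,a\,c\cdot H-\chi)$, so it fixes $v$. Rescale $H'$ to $H+\delta$ with $\delta\cdot H=0$ and put
\begin{equation}\label{eq:theta}
\theta(E):=\chi(E)-\tfrac a2\,c_1(E)\cdot(H+\delta).
\end{equation}
A pure sheaf with vector $v$ is semistable if and only if $\theta\leq0$ on its subsheaves, or equivalently $\theta\geq0$ on its pure quotients. From $\iota^*\delta=-\delta$ we get $\theta(\tau E)=-\theta(E)$. Thus $\tau$ preserves stability and semistability, and it acts on $M_v$.

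Applying $\tau$ to a family $\mc{F}$ replaces $\ch(\mc{F})$ by $-e^{aH}\iota^*\ch(\mc{F})^\vee$, where $(\ )^\vee$ is $(-1)^i$ on $H^{2i}$. Formula (\ref{eq:lambda}) only involves the component in $H^6(S\times M^s_v)$. Therefore
\[\tau^*\lambda(\beta)=\lambda\big((e^{aH}\iota^*\beta)^\vee\big).\]
For $\beta=(r,c,s)$ the condition $\int\beta\cdot v=0$ reads $c\cdot H=-ra$. Then $\iota^*c=-raH-c$, and so $e^{aH}\iota^*\beta=(r,-c,s)=\beta^\vee$. By Theorem \ref{thm:PR} b), $\tau$ acts trivially on $H^2$.
\end{proof}

\begin{thm}\label{thm:k3}
Let $X$ be of type $M(m,k)$. Then $\Aut_0(X)$ has order two if $k=1$ and $m\geq3$. It is trivial in all other cases.
\end{thm}
\begin{proof}
For $m=1$ this is \cite[Prop.\ 10]{Bea83} together with deformation invariance, so let $m\geq2$. By Proposition \ref{prop:HT} we may take $X=M_v$ with $v=(0,mH,0)$, where $(S,H)$ is a very general polarised K3 surface of degree $2k$. Put $L=\mc{O}_S(mH)$.

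The Fitting support defines a Lagrangian fibration $\pi\colon X\to|L|$ (cf.\ \cite{Bea91}). Its fibre over an integral curve $C$ of arithmetic genus $g$ is the compactified Jacobian of degree $g-1$. If $C$ is smooth, this is an abelian variety. If $C$ is singular, then $\Pic^0(C)$ has a non-trivial connected affine subgroup, which acts freely on the line bundles in the fibre. Thus $(*)$ holds.

The determinant of cohomology $F\mapsto\det R\Gamma(F)^{-1}$ descends to a line bundle $\Theta$ on $X$ by \cite[Thm.\ 8.1.5]{HL10}. On a smooth fibre $\Pic^{g-1}(C)$ it is the bundle of the theta divisor. Let $\psi\in\Aut_0(X)$ satisfy $\bar\psi=\id$. By Lemma \ref{lem:fib}, $\psi$ acts on the general fibre by a translation which preserves this bundle. The polarisation is principal, so $\psi=\id$. Hence $\psi\mapsto\bar\psi$ is injective, and it remains to find its image.

Suppose that $(m,k)\neq(2,1)$. Then $L$ is very ample by Saint-Donat's theorems (see \cite[Ch.\ 2]{Huy16}). By Lemma \ref{lem:dual}, $\bar\psi$ comes from $\Aut(S)$. This group is trivial for $k\geq2$ and equal to $\langle\iota\rangle$ for $k=1$ \cite[Cor.\ 15.2.12]{Huy16}. In the latter case $\iota$ acts non-trivially on $|L|$, again because $L$ is very ample, and this action is $\bar\tau$.

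Finally let $(m,k)=(2,1)$. The branch sextic $\Gamma\subset\PP^2$ is very general, so it has no automorphisms, and $|L|$ is the space of conics. The singular members form two irreducible hypersurfaces. The first, $\Delta_1$, is dual to the Veronese surface. The second, $\Delta_2$, is dual to the image of $\Gamma$ in $\PP^5$, and its general member is integral. So $\Delta_2\subset R(\pi)\subset\Delta_1\cup\Delta_2$. The duals of $\Delta_1$ and $\Delta_2$ have different dimensions, hence $\bar\psi(\Delta_2)=\Delta_2$. The dual projectivity therefore preserves $\Gamma$ and fixes it pointwise. As $\Gamma$ is irreducible and spans $\PP^5$, we get $\bar\psi=\id$.
\end{proof}

In the exceptional series, a single sign makes up for the failure of injectivity.

\begin{thm}\label{thm:split}
Let $X$ be of type $M(m,1)$ with $m\geq3$. There is a canonical character $\varepsilon\colon\Aut(X)\to\{\pm1\}$ such that
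\[(\varepsilon,\nu)\colon\Aut(X)\to\{\pm1\}\times\nu(\Aut(X))\]
is an isomorphism.
\end{thm}
\begin{proof}
Let $j\colon X_\reg\to X$ be the inclusion. Let $\Sigma\subset X$ be the set of points at which the stalk of $R^2j_*\Q$ has dimension $m-1$, and let $\mathbb{L}$ be the restriction of this sheaf to $\Sigma$.

\begin{lem}\label{lem:local}
The space $\Sigma$ is a connected manifold with fundamental group $\mathfrak{S}_m$, and $\mathbb{L}$ is the local system of the standard representation. If $X$ is the moduli space from the proof of Theorem \ref{thm:k3}, then $\tau$ fixes $\Sigma$ pointwise and acts on $\mathbb{L}$ by $-1$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:def} c), the homeomorphism type of $(X,X_\reg)$ is a deformation invariant. So we may assume throughout that $X=M_v$ is that moduli space. Let $\mathfrak{M}$ be the stack of semistable sheaves, rigidified by the scalars, and let $p\colon\mathfrak{M}\to X$ be the natural map. It is an isomorphism over $X_\reg$.

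Let $F=\bigoplus_{i=1}^sF_i^{\oplus n_i}$ be polystable, with distinct stable summands $F_i$, and put $G=\Aut(F)/\C^*$. Let $W\subset\Ext^1(F,F)$ be the zero fibre of the quadratic moment map. Near $F$, the map $p$ is analytically isomorphic to $[W/G]\to W/\!\!/G$ \cite[Thm.\ 5.11]{Dav24}. We need two properties of $W$, both valid because $m\geq3$.
\begin{itemize}
\item $W$ is a complete intersection whose singular locus has codimension at least four \cite[Prop.\ 3.6]{KLS06}.
\item The non-stable locus has codimension at least two in $W$. Indeed, its image in $X$ has codimension at least four \cite{KLS06}, and by \cite[Cor.\ 6.4]{CB03} the preimage in $W$ of a stratum of $W/\!\!/G$ has at least half the codimension of that stratum.
\end{itemize}
On a complete intersection the shifted constant sheaf is perverse. Hence removing a closed subvariety of codimension at least four does not change $H^i$ for $i\leq2$. On a manifold the same holds in codimension at least two. It follows that $R^2j_*\Q\cong R^2p_*\Q$. The cone $W$ contracts $G$-equivariantly to the origin, so restriction to the point $F$ of $\mathfrak{M}$ gives a canonical isomorphism
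\begin{equation}\label{eq:stalk}
(R^2j_*\Q)_F\cong H^2(BG,\Q)=\Hom(G,\C^*)\otimes\Q.
\end{equation}

This space has dimension $s-1$. Each $v(F_i)$ is a positive multiple of $w=(0,H,0)$. So $\Sigma$ consists of the sums of $m$ distinct points of $Y:=M_w$, and it is homeomorphic to $\widetilde\Sigma/\mathfrak{S}_m$, where $\widetilde\Sigma\subset Y^m$ is the complement of the diagonals. As $Y$ is a simply connected fourfold, $\widetilde\Sigma$ is simply connected. Over $\widetilde\Sigma$ we have $G=(\C^*)^m/\C^*$. Applied to local universal families, (\ref{eq:stalk}) identifies the pullback of $\mathbb{L}$ equivariantly with the constant sheaf $\{x\in\Q^m\mid\sum x_i=0\}$.

By Lemma \ref{lem:tau} and the case $m=1$ of Theorem \ref{thm:k3}, $\tau$ is the identity on $Y$. So it preserves each summand of a point of $\Sigma$. Being contravariant, $\tau$ induces the automorphism of $\mathfrak{M}$ which sends an isomorphism $\phi$ to $\tau(\phi)^{-1}$. On $G$ this is the inversion, which acts on (\ref{eq:stalk}) by $-1$.
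\end{proof}

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$ and $V=H^0(\widetilde\Sigma,\mathbb{L})$. An automorphism $f$ of $X$ acts on the pair $(\Sigma,\mathbb{L})$. Any lift of $f$ to $\widetilde\Sigma$ acts on $V$ and normalises $\mathfrak{S}_m\subset GL(V)$. The induced automorphism of $\mathfrak{S}_m$ preserves the reflections, which are the transpositions, so it is inner. Since $\mathfrak{S}_m$ has trivial centre, exactly one lift commutes with $\mathfrak{S}_m$. By Schur's lemma this lift acts on $V$ by a rational scalar. We let $\varepsilon(f)$ be its sign. By uniqueness of the lift, $\varepsilon$ is a character.

By Lemma \ref{lem:local} we have $\varepsilon(\tau)=-1$. In a small deformation the generators of the groups $\Aut_0(X_t)$ form a homeomorphism of the pair $(X\times D,X_\reg\times D)$ over $D$. The construction above applies to $\Sigma\times D$ and shows that their sign does not depend on $t$. So $\varepsilon$ restricts to an isomorphism $\Aut_0(X)\to\{\pm1\}$ for every $X$ of type $M(m,1)$, and the theorem follows.
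\end{proof}

\section{Preliminaries for the Abelian Case}\label{sec:preab}

Let $A$ be an abelian surface with dual $A^*$, and let $\Phi\colon D^b(A)\to D^b(A^*)$ be the Fourier--Mukai transform. Let $H$ be a symmetric ample line bundle whose class is primitive of square $2k$, and put $L=H^{\otimes m}$. We consider Mukai vectors
\[v=(0,mH,\chi)\qquad\text{with}\quad mk\mid\chi,\]
for which $H$ is general. The Albanese map of $M_v$ is $F\mapsto(\det\Phi(F),\det F)$, and it is surjective and isotrivial \cite{Yos01,PR23}. We choose a symmetric line bundle $L'$ on $A^*$ in the class $c_1(\Phi(F))$ and take
\[K_v=\{F\in M_v\mid\det F\cong L,\ \det\Phi(F)\cong L'\}.\]
For a line bundle $M$, let $K(M)$ be the group of points $x$ with $t_x^*M\cong M$. Since $\Phi$ induces an isometry $H^2(A,\Z)\cong H^2(A^*,\Z)$, the class of $L'$ is also $m$ times a primitive class of square $2k$. Hence
\[K(L)\cong K(L')\cong(\Z/m\Z\times\Z/mk\Z)^2.\]
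We put $T:=K(L)\times K(L')\subset A\times A^*$ and $G_0:=T\rtimes\{\pm1\}$.

\begin{lem}\label{lem:G0}
The operations $F\mapsto t_x^*F\otimes P$, for $(x,P)\in T$, and $F\mapsto(-1)^*F$ define a homomorphism $G_0\to\Aut_0(K_v)$. If $P\in A^*$ and both $F$ and $F\otimes P$ lie in $K_v$, then $P\in K(L')$.
\end{lem}
\begin{proof}
All these operations preserve $v$ and semistability. Let $P_x$ be the line bundle on $A^*$ defined by $x\in A$. We have
\[\Phi(F\otimes P)\cong t_P^*\Phi(F),\qquad\Phi(t_x^*F)\cong\Phi(F)\otimes P_{-x},\qquad\Phi((-1)^*F)\cong(-1)^*\Phi(F).\]
The ranks of $F$ and $\Phi(F)$ are $0$ and $\chi$, and $\chi$ annihilates $K(L)$. Taking determinants shows that $G_0$ preserves $K_v$, and also gives the last assertion. The operations act trivially on $H^{ev}(A,\Q)$, so they fix the classes (\ref{eq:lambda}).
\end{proof}

The support defines a morphism $\pi\colon K_v\to|L|\cong\PP^{m^2k-1}$. Let $C\in|L|$ be integral. The transform of the skyscraper sheaf at $x$ is $P_x$. So, on line bundles on $C$, the map $\det\Phi$ is equivariant for the homomorphism $s\colon\Pic^0(C)\to A$ which sums a divisor in $A$. This homomorphism is surjective because $C$ is ample. The line bundles in $\pi^{-1}(C)$ therefore form a torsor under $B:=\ker s$.

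If $C$ is singular, then $B$ contains the non-trivial affine part of $\Pic^0(C)$. If $C$ is smooth, then $H_1(C,\Z)\to H_1(A,\Z)$ is surjective by the Lefschetz theorem, so $B$ is an abelian variety of dimension $m^2k-1$. In this case the fibre is Lagrangian in $K_v$, since it lies in a Jacobian, which is isotropic in $M_v$. Thus $\pi$ satisfies $(*)$ and the hypothesis of Lemma \ref{lem:fib}.

\begin{lem}\label{lem:pol}
Let $\chi=0$ and let $C\in|L|$ be smooth, of genus $g$. The restriction map $A^*\to\Pic^0(C)$ is injective. Suppose that the translation by $b\in B$ preserves the restriction to $\pi^{-1}(C)$ of the theta bundle of $\Pic^{g-1}(C)$. Then $b=P|_C$ for some $P\in K(L')$.
\end{lem}
\begin{proof}
Put $J=\Pic^0(C)$. The dual of $0\to B\to J\to A\to0$ is the exact sequence
\[0\to A^*\to J^*\to B^*\to0.\]
Under the principal polarisation $J\cong J^*$ the first map becomes, up to sign, the restriction to $C$. The hypothesis says that $b$ maps to zero in $B^*$. So $b=P|_C$ with $P\in A^*$, and $P\in K(L')$ by Lemma \ref{lem:G0}.
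\end{proof}

\section{The Abelian Case}\label{sec:ab}

\begin{thm}\label{thm:ab}
Let $X$ be of type $K(m,k)$. If $(m,k)\neq(2,1)$, then
\[\Aut_0(X)\cong G_0\cong\big((\Z/m\Z)^4\times(\Z/mk\Z)^4\big)\rtimes\Z/2\Z.\]
If $(m,k)=(2,1)$, then $\Aut_0(X)\cong T\cong(\Z/2\Z)^8$.
\end{thm}
\begin{proof}
For $m=1$ this is \cite{BNS11} together with deformation invariance, so let $m\geq2$. By Proposition \ref{prop:HT} we may take $X=K_v$ with $v=(0,mH,0)$ and $(A,H)$ very general. Then $\NS(A)=\Z H$ and $\mathrm{End}(A)=\Z$. The automorphisms of the variety $A$ which preserve $L$ form the group $K(L)\rtimes\{\pm1\}$.

\begin{lem}\label{lem:base}
For every $\psi\in\Aut_0(X)$, the projectivity $\bar\psi$ is induced by an element of $K(L)\rtimes\{\pm1\}$.
\end{lem}
\begin{proof}
If $(m,k)\neq(2,1)$, then $L^2\geq16$. As $A$ contains no elliptic curve, $L$ is very ample by Reider's theorem, and Lemma \ref{lem:dual} applies.

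Let $(m,k)=(2,1)$. Then $|L|$ maps $A$ onto the Kummer quartic $Q=A/{\pm1}$. The singular members of $|L|$ form the dual quartic together with the $16$ planes dual to the nodes of $Q$. The non-integral members lie on the dual quartic \cite[Prop.\ 2.1.3]{Rap07}. By $(*)$, the planes contained in $R(\pi)$ are exactly these $16$. So the dual of $\bar\psi$ permutes the nodes of $Q$.

The surface $Q$ contains $16$ conics, each passing through six nodes. By B\'ezout's theorem, a quartic which is singular at all the nodes contains these conics, and hence equals $Q$. Thus the dual of $\bar\psi$ preserves $Q$. The double cover $A\setminus A[2]\to Q_\reg$ corresponds to the characteristic subgroup $\Z^4$ of $\pi_1(Q_\reg)=\Z^4\rtimes\{\pm1\}$. Our automorphism of $Q$ therefore lifts to $A$. The lift preserves $L$, which is the pullback of $\mc{O}_Q(1)$.
\end{proof}

Let $\psi\in\Aut_0(X)$. After composing with an element of $G_0$ we may assume that $\bar\psi=\id$. The determinant of cohomology again defines a line bundle $\Theta$ on $X$. By Lemma \ref{lem:fib}, $\psi$ acts on each general fibre by a translation preserving the restriction of $\Theta$. By Lemma \ref{lem:pol}, it agrees there with the twist by some $P\in K(L')$. The group $K(L')$ is finite and $X$ is irreducible, so $\psi$ agrees with one of these twists everywhere. Hence $G_0\to\Aut_0(X)$ is surjective. Moreover, the subgroup acting trivially on $|L|$ is $K(L')$, which acts faithfully by Lemma \ref{lem:pol}.

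If $L$ is very ample, then $K(L)\rtimes\{\pm1\}$ acts faithfully on $|L|$, and so $\Aut_0(X)\cong G_0$. If $(m,k)=(2,1)$, then $-1$ acts trivially on $|L|$, while $K(L)=A[2]$ acts faithfully. In this case $\Aut_0(X)\cong T$.
\end{proof}

\begin{rmk}
Let $X$ be $M_v$ or $K_v$ with $(m,k)=(2,1)$. O'Grady's manifold $\widetilde X$ is the blow-up of the reduced singular locus of $X$ \cite{LS06}. Its rational second cohomology is spanned by that of $X$ and the exceptional divisor, so elements of $\Aut_0(X)$ lift to $\Aut_0(\widetilde X)$. Conversely, an element of $\Aut_0(\widetilde X)$ fixes the pullback of an ample bundle and descends to $X$. Thus the two main theorems of \cite{MW17} are the case $(2,1)$ of Theorems \ref{thm:k3} and \ref{thm:ab}.
\end{rmk}

\section{The Middle Cohomology}\label{sec:middle}

We will detect the elements of $\Aut_0(X)$ by the following criterion, which needs no Poincar\'e duality on $X$.

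\begin{lem}\label{lem:move}
Let $X$ be primitive symplectic of dimension $2n$. Let $Z\subset X_\reg$ be a smooth projective rational subvariety of dimension $n$ with Euler number $e(Z)\neq0$. If $g\in\Aut(X)$ and $g(Z)\cap Z=\emptyset$, then $g$ acts non-trivially on $H^{2n}(X,\Q)$.
\end{lem}
\begin{proof}
Since $Z$ has no holomorphic two-forms, it is Lagrangian, and its normal bundle is $\Omega_Z$. Its Thom class gives a class $z\in H^{2n}(X,\Q)$ supported on $Z$. We have $\int_Zz=(-1)^ne(Z)\neq0$, whereas $\int_Zg^*z=\int_{g(Z)}z=0$.
\end{proof}

\begin{prop}\label{prop:midab}
If $X$ is of type $K(m,k)$, then $\Aut_0(X)$ acts faithfully on $H^{2n}(X,\Q)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:HT} it is enough to treat one example. Fix a prime $p>m^2k$. The lattice $\langle2k\rangle\oplus\langle-2p\rangle$ embeds primitively in $U^2\subset U^3$, where $U$ is the hyperbolic plane. So it is the N\'eron--Severi lattice $\Z H\oplus\Z E$ of an abelian surface $A$, with $H$ ample (cf.\ \cite{Mor84}).

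Let $aH+bE$ be the class of a subcurve of a curve of class $mH$. Then $0<a\leq m$ and $pb^2\leq ka^2$, so $b=0$. Consequently $H$ is general with respect to $v=(0,mH,-m^2k)$.

Let $M$ be a line bundle with $c_1(M)\in\Z E$, and let $C\in|L|$. The sheaf $M|_C$ has Mukai vector $v$. Its proper pure quotients are the sheaves $M|_{C'}$, where $C'\subset C$ has class $aH$ with $a<m$. Their slope is $-a^2k/2ak=-a/2>-m/2$, so $M|_C$ is stable. We obtain a section of the support map over $|L|$, with image
\[Z_M:=\{M|_C\mid C\in|L|\}\cong\PP^n.\]
It lies in the stable locus of a single Albanese fibre. The bundle $L':=\det\Phi(\mc{O}_C)$ is symmetric, since $[\mc{O}_C]=[\mc{O}_A]-[L^{-1}]$. We use it to define $K_v$, so that $Z_{\mc{O}}\subset K_v$. Every line bundle in the class of $L'$ is a translate of $L'$. So, after twisting by a point of $A^*$, we also find a bundle $M_1$ of class $E$ with $Z_{M_1}\subset K_v$.

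If $P\in A^*$ is non-trivial, then $H^0(P)=H^1(P\otimes L^{-1})=0$, so $P|_C$ is non-trivial for every $C\in|L|$. (This argument appears in \cite{MW17}, where it is credited to Ohashi.) Hence $Z_M\cap Z_{M\otimes P}=\emptyset$.

Now suppose that $(x,P)\in T$ acts trivially on $H^{2n}(K_v,\Q)$. It maps $Z_M$ to $Z_{t_x^*M\otimes P}$. Lemma \ref{lem:move} for $Z_{\mc{O}}$ shows that $P$ is trivial. The same lemma for $Z_{M_1}$ then gives $x\in K(M_1)$. This group has order $p^2$, which is prime to the order of $K(L)$, so $x=0$. Thus $T$ acts faithfully on $H^{2n}$.

If $(m,k)\neq(2,1)$, then $mk>2$, and so $T$ is its own centraliser in $G_0$. The kernel of the action of $G_0$ on $H^{2n}$ is normal and meets $T$ trivially. Hence it centralises $T$, and it is trivial. In both cases we have found a subgroup of $\Aut_0(K_v)$ which acts faithfully and has the order given by Theorem \ref{thm:ab}.
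\end{proof}

\begin{prop}\label{prop:midk3}
If $X$ is of type $M(m,1)$ with $m\geq3$, then $\Aut_0(X)$ acts faithfully on $H^{2n}(X,\Q)$.
\end{prop}
\begin{proof}
Again one example suffices. We first choose the surface.

\begin{lem}
There is a K3 surface $S$ with an ample class $H$ of square two and a curve $C=R_1+R_2+R_3\in|mH|$ such that $\iota(C)\neq C$, the $R_i$ are smooth rational curves, and
\[R_1\cdot R_2=R_1\cdot R_3=m+1,\qquad R_2\cdot R_3=(m-1)^2.\]
\end{lem}
\begin{proof}
Consider the even lattice with basis $H,R_1,R_2$ and Gram matrix
\[\begin{pmatrix}2&2&m-1\\2&-2&m+1\\m-1&m+1&-2\end{pmatrix}.\]
The class $R_3:=mH-R_1-R_2$ has square $-2$, degree $H\cdot R_3=m-1$, and the stated intersection numbers. For $E=zH+xR_1+yR_2$ of degree $d=H\cdot E$ one computes
\begin{equation}\label{eq:form}
d^2-2E^2=2(2x-y)^2+\big((m-1)^2+2\big)y^2.
\end{equation}
So the lattice has signature $(1,2)$, and it is the Picard lattice of a projective K3 surface \cite[Cor.\ 2.9]{Mor84}.

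If $y\neq0$, the right-hand side of (\ref{eq:form}) is at least $(m-1)^2+4$. Thus $y\neq0$ and $E^2\geq-2$ imply $|d|\geq m-1$. If $y=0$ and $E^2=-2$, then $d^2+4=8x^2$, so $|d|\geq2$. In particular every $(-2)$-class has $|d|\geq2$. After applying reflections and a sign we may therefore assume that $H$ is ample.

The classes $R_i$ are effective by Riemann--Roch. A divisor of class $R_1$ contains a $(-2)$-curve, whose degree is at least $2=H\cdot R_1$. A divisor of class $R_2$ or $R_3$ has a component with $y\neq0$, whose degree is at least $m-1$. So each $R_i$ is an integral curve of square $-2$, hence smooth and rational. Finally, $\iota(R_1)$ has class $2H-R_1$, which is none of the $R_i$.
\end{proof}

Let $v=m(0,H,2)$. Choose a small general $\delta\in\NS(S)_\Q$ with $\delta\cdot H=0$, $\delta\cdot R_1>0$ and $\delta\cdot R_2>0$. Let $X=M_v$ be the moduli space for the polarisation $H+\delta$, so that $n=m^2+1$. Let $E_i$ be the line bundle on $R_i$ with $\chi(E_i)=H\cdot R_i$. For $i\neq j$ we have $\Hom(E_i,E_j)=\Ext^2(E_i,E_j)=0$ and $\dim\Ext^1(E_i,E_j)=R_i\cdot R_j$. Consider pairs of non-split extensions
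\[0\to E_2\to G\to E_3\to0,\qquad 0\to E_1\to F\to G\to0.\]
Up to scalars they are parametrised by a $\PP^{2m+1}$-bundle $Z$ over $\PP^{m^2-2m}$. This is a rational variety of dimension $n$ with $e(Z)>0$.

We claim that each $F$ is stable, that is, the function $\theta$ of (\ref{eq:theta}), with $a=2$, is negative on every non-zero proper subsheaf $F'$. The sheaf $F$ is $H$-semistable with Jordan--H\"older factors $E_1,E_2,E_3$. So the integer $\chi(F')-c_1(F')\cdot H$ is at most zero. If it is negative, then $\theta(F')<0$, because $\delta$ is small and $c_1(F')$ is a sum of distinct $R_i$. If it is zero, then the $E_i$ are distributed among the Jordan--H\"older factors of $F'$ and $F/F'$. As the extensions do not split, $\Hom(F,E_1)=\Hom(F,E_2)=0$. Hence $E_3$ occurs in $F/F'$. The claim now follows from $\theta(E_i)=-\delta\cdot R_i<0$ for $i=1,2$.

We obtain a morphism $Z\to X^s$. The spaces $\Hom(E_1,F)$, $\Hom(E_2,G)$ and $\Hom(G,G)$ are one-dimensional, so $F$ determines both extension classes up to scalars. Likewise, if a family of such extensions over the dual numbers has constant middle term $F$, then the subsheaves $E_1\subset F$ and $E_2\subset G$ are constant, and so are both extension classes up to units. Thus $Z\to X^s$ is an embedding.

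All sheaves in $Z$ have support $C$, and those in $\tau(Z)$ have support $\iota(C)\neq C$. By Lemma \ref{lem:move}, the element $\tau\in\Aut_0(X)\cong\Z/2\Z$ of Lemma \ref{lem:tau} acts non-trivially on $H^{2n}(X,\Q)$.
\end{proof}

\begin{thm}\label{thm:middle}
Let $X$ be of type $M(m,k)$ or $K(m,k)$ and of dimension $2n$. Then the representation $\Aut(X)\to GL(H^{2n}(X,\Q))$ is injective.
\end{thm}
\begin{proof}
Let $g$ be in the kernel. By Theorem \ref{thm:def} a), for isotropic $\alpha,\beta\in H^2(X,\C)$ the number $\int\alpha^n\beta^n$ is a fixed non-zero multiple of $q(\alpha,\beta)^n$. Since $(g^*\alpha)^n=\alpha^n$, the classes $\alpha$ and $g^*\alpha$ are orthogonal to the same isotropic vectors. As $b_2(X)\geq7$, these vectors span the hyperplane $\alpha^\perp$, so $g^*\alpha$ is proportional to $\alpha$.

The isotropic cone is irreducible and spans $H^2(X,\C)$. Hence $g^*$ is a scalar on $H^2$. It is an isometry and maps K\"ahler classes to K\"ahler classes, so $g\in\Aut_0(X)$. Now $g=\id$ by Theorem \ref{thm:k3} and Propositions \ref{prop:midab} and \ref{prop:midk3}.
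\end{proof}

\end{document}
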